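\documentclass[12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
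\numberwithin{equation}{section}

\title[Positivity over branched surface groups]{Strict positivity over branched surface groups\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the groups $\Gamma_n=\la a_1,b_1,\dots,a_n,b_n \mid [a_1,b_1]=\dots=[a_n,b_n]\ra$. For $n=1$ the group is free, and positivity in its group algebra is a semidefinite feasibility problem. We show that for the surface group $\Gamma_2$, a cone of positive matrix polynomials of fixed size and degree defines the integers, and so is not semialgebraic. For $n\ge3$ we show that no algorithm decides whether a sum of hermitian squares is strictly positive, even in fixed degree. As a consequence, strict positivity over a graph product of finite groups of order at least three is decidable if and only if the graph is chordal.

The proofs rest on a rigidity property of unitary representations of closed surface groups: finitely many linear relations among vectors can force two noncommuting group elements to have the same spectral measure, up to a prescribed change of variable. We derive it from the definiteness of the cup product with Fuchsian coefficients.
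\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Polynomial inequalities in commuting variables can be decided by Tarski's quantifier elimination. For freely noncommuting variables the corresponding fact comes from the theorems of Helton \cite{Hel02} and McCullough \cite{McC01}, which write a positive polynomial as a sum of squares of half the degree. Jindal, Klep and McCullough \cite{JKM25} proved these theorems with operator coefficients, for free algebras and for free groups. Their results have since been extended to free products of finite groups \cite{JKM26,JKLM26}. In all these cases a question about all unitary representations becomes a finite semidefinite program.

How far does this reach? Positivity is undecidable over a direct product of two nonabelian free groups, by Mehta, Slofstra and Zhao \cite{MSZ}. Such a product, however, already has an undecidable subgroup membership problem \cite{Mih58}. For groups close to free groups there were reasons for optimism. The universal norm over a surface group can be computed to any precision \cite{LS04,FNT14}, and Netzer and Thom \cite[Conjecture 6.3]{NT13} conjectured a sum of squares theorem for these groups. The same question arises for graph products of finite groups, which describe partially compatible quantum measurements; see \cite{MBP26} for the associated optimization problems.

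We show that the finite description of positivity is lost when two free groups are glued along a commutator, and that strict positivity becomes undecidable when a third is added. The groups in question are hyperbolic limit groups. They are subgroup separable \cite{Wil08}, so their word and membership problems are decidable.

\subsection*{Guide to the introduction}
Subsection~\ref{ssec:not} fixes terminology. Subsection~\ref{ssec:main} contains the results and an outline of the method, and Subsection~\ref{ssec:guide} describes the remaining sections.

\subsection{Notation}\label{ssec:not}
Let $\Gamma$ be a group. A self-adjoint $f\in M_k(\C\Gamma)$ is \emph{positive}, written $f\succeq0$, if $\pi(f)$ is positive semidefinite for every unitary representation $\pi$ of $\Gamma$. It is \emph{strictly positive}, written $f\succ0$, if $f-\varepsilon\succeq0$ for some $\varepsilon>0$. For a finite set $E=E^{-1}\subseteq\Gamma$ containing $1$, let
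\[
\cP_k(E)\ =\ \{f\in M_k(\operatorname{span}E):\ f\succeq0\}.
\]
This is a closed convex cone in a finite-dimensional real vector space. In decision problems, coefficients are algebraic numbers. We write $\T$ for the unit circle, $[a,b]=aba^{-1}b^{-1}$, and $\epsilon_1,\epsilon_2$ for the standard basis of $\C^2$.

\subsubsection{Branched surface groups}
Surfaces are compact, connected and orientable, with negative Euler characteristic. Let $S$ be a surface with nonempty boundary, and let $c_j\in\pi_1S$ represent its boundary components. Given finite groups $A_j$, one for each component, let $G(S,A)$ be the free product of $\pi_1S$ and the $A_j$, modulo the relations that $c_j$ commutes with $A_j$. Equivalently, $G(S,A)$ is obtained by amalgamating $\pi_1S$ with each $\la c_j\ra\times A_j$ along $\la c_j\ra$.

If $S$ is a one-holed torus and $A=\Z_n$, the kernel of the retraction $G(S,\Z_n)\to\Z_n$ is
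\[
\Gamma_n\ =\ \la a_1,b_1,\dots,a_n,b_n\ \mid\ [a_1,b_1]=\dots=[a_n,b_n]\ra .
\]
This is the fundamental group of $n$ copies of $S$ glued along their boundary. Thus $\Gamma_1$ is free and $\Gamma_2$ is the closed surface group of genus two.

\subsection{Main results}\label{ssec:main}
Over a free group each $\cP_k(E)$ is a projection of a spectrahedron, by \cite[Theorem 1.3]{JKM25}. Our first result shows that over a surface group these cones admit no finite description of any comparable kind.

\begin{thm}\label{thm:surface}
Suppose $\Gamma$ contains a closed surface group of genus at least two. Then there are $k$ and $E$ such that $\Z$ is first-order definable in the structure $(\R,+,\cdot,\cP_k(E))$. In particular, $\cP_k(E)$ is not semialgebraic, nor definable in any o-minimal expansion of $\R$.
\end{thm}

The second is the main result of the paper.

\begin{thm}\label{thm:main}
Let $\Gamma$ be $\Gamma_n$ with $n\ge3$, or a group $G(S,A)$ with $|A_j|\ge3$ for all $j$. There are a finite set $E\subseteq\Gamma$ and a computable sequence of sums of hermitian squares $f_1,f_2,\ldots\in\C\Gamma$, all supported in $E$, such that the set
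\[
\{N:\ f_N\succ0\}
\]
is undecidable.
\end{thm}

The graph product of groups attached to the vertices of a finite graph is their free product, modulo the relations that adjacent vertex groups commute. A graph is \emph{chordal} if it has no induced cycle of length four or more.

\begin{corollary}\label{cor:graph}
Let $\Gamma$ be a graph product of nontrivial finite groups.
\begin{enumerate}[\rm(i)]
\item If all vertex groups have order at least three, then strict positivity in $\C\Gamma$ is decidable if and only if the graph is chordal.
\item If the graph has no induced $4$-cycle, then all the cones $\cP_k(E)$ are semialgebraic if and only if the graph is chordal.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[\rm(a)]
\item If $\lambda>0$ bounds the $\ell^1$-norm of $f_N$, then $f_N\succ0$ exactly when $\|1-f_N/\lambda\|<1$ in the full $C^*$-algebra. So it is undecidable whether an element of $\C\Gamma_3$ has universal norm equal to $1$.
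\item Theorem~\ref{thm:surface} rules out a sum of squares theorem with degree bounds for matrix polynomials over surface groups. It also rules out any bound, in terms of size and degree, on the dimension of the representations needed to test positivity. Either would make $\cP_k(E)$ semialgebraic. The conjecture of \cite{NT13} asks for no degree bound and is not decided here.
\item Theorem~\ref{thm:main} concerns strict positivity. We do not prove that the relation $f\succeq0$ is undecidable over these groups.
\end{enumerate}
\end{remark}

\begin{remark}[What is new?]
The proofs start from the fact that the cup product on the first cohomology of a surface group, with coefficients in a unitary representation tensored with a Fuchsian one, is definite (Proposition~\ref{prop:area}). For unitary representations with finite image this is part of Eichler--Shimura theory \cite[Chapter 8]{Shi71}. It is closely related to Meyer's signature cocycle \cite{Mey73} and to maximality of the Toledo invariant \cite{BIW10}. We include a short proof valid in every Hilbert space.

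The new step is Proposition~\ref{prop:prop}. It applies this definiteness repeatedly along a rational curve of representations that is unitary on $\T$ and Fuchsian at $0$, and thereby turns finitely many linear relations into infinitely many. On a closed surface these relations force a measure to be rotation invariant. On a branched surface they impose any finite system of linear equations among rotated positive measures. Such systems can simulate a Turing machine, in the manner of Wang's tilings \cite{Wan61}.
\end{remark}

\subsection{Reader's guide}\label{ssec:guide}
Section~\ref{sec:systems} translates strict positivity into the solvability of linear systems. Section~\ref{sec:area} proves the definiteness statement, and Section~\ref{sec:loops} derives the rigidity from it. Theorem~\ref{thm:surface} follows in Section~\ref{sec:surface}. Section~\ref{sec:measures} constructs an undecidable system of equations for measures, which is used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Graph products are treated in Section~\ref{sec:graph}.

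\section{Linear Systems and Changes of Group}\label{sec:systems}

This section records two standard reductions. A \emph{solution} of an $l\times k$ matrix $D$ over $\C\Gamma$ is a unitary representation $\pi$ on a Hilbert space $\cH$, together with $\eta\in\cH^k$ such that $\pi(D)\eta=0$. Equivalently, it is a homomorphism into $\cH$ from the left $\C\Gamma$-module presented by $D$. We call a module \emph{realizable} if it has a nonzero homomorphism into some unitary representation.

\begin{lemma}\label{lem:states}
The linear functionals on $M_k(\operatorname{span}E)$ that are nonnegative on $\cP_k(E)$ are those of the form $f\mapsto\la\pi(f)\eta,\eta\ra$. A matrix $D$ has a nonzero solution if and only if $D^*D\not\succ0$.
\end{lemma}

\begin{proof}
A positive functional on the operator system $M_k(\operatorname{span}E)$ extends to a positive functional on $M_k(C^*(\Gamma))$, and the GNS construction gives $\pi$ and $\eta$. A positive element of a unital $C^*$-algebra is noninvertible exactly when some state vanishes on it.
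\end{proof}

\begin{lemma}\label{lem:change}
Let $K$ be a subgroup of $\Gamma$.
\begin{enumerate}[\rm(1)]
\item A matrix over $\C K$ is positive over $K$ if and only if it is positive over $\Gamma$. The same holds for strict positivity.
\item Suppose $K$ has finite index $d$. A matrix over $\C\Gamma$ is (strictly) positive if and only if its image under the coset embedding $\C\Gamma\to M_d(\C K)$ is. A $\C\Gamma$-module is realizable if and only if its restriction to $K$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Every unitary representation of $K$ is contained in the restriction of the representation it induces. This gives (1). In (2), evaluating the image of a matrix in a representation of $K$ amounts to evaluating the matrix in the induced representation, and every representation of $\Gamma$ is contained in the one induced by its restriction. The last claim follows from $\Hom_K(M,\cH)\cong\Hom_\Gamma(M,\Ind\cH)$.
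\end{proof}

\section{Affine Actions and Symplectic Area}\label{sec:area}

The goal of this section is Proposition~\ref{prop:area}, which detects fixed points of certain affine actions by a single quadratic equation. Let $\cH$ be a Hilbert space, and give $\cH^2=\cH\otimes\C^2$ the real symplectic form
\[
\Omega(x,y)\ =\ \operatorname{Re}\big(\la x_1,y_2\ra-\la x_2,y_1\ra\big).
\]
If $U$ is unitary and $M\in\SL_2(\R)$, then $U\otimes M$ preserves $\Omega$. If $M$ is hyperbolic, then $U\otimes M$ is similar to $\lambda U\oplus\lambda^{-1}U$ with $|\lambda|\neq1$, so $1-U\otimes M$ is invertible.

\subsection{Pairs of pants}
Consider an oriented hyperbolic pair of pants with geodesic boundary. Take generators $g,h$ of its fundamental group such that $g$, $h$ and $(gh)^{-1}$ represent the three positively oriented boundary curves. We call lifts $M,N\in\SL_2(\R)$ of the holonomies of $g,h$ a \emph{pants pair}. We use two classical facts \cite{Gol09}. If the signs are chosen so that $\tr M,\tr N<-2$, then $\tr MN<-2$. The pants pairs normalized in this way form a connected set.

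\begin{lemma}\label{lem:pants}
Let $M,N$ be a pants pair and let $U,U'$ be unitaries on $\cH$. Put $A=U\otimes M$, $B=U'\otimes N$ and
\[
T\ =\ (1-A)^{-1}-(1-AB)^{-1}.
\]
Then the quadratic form $\Omega(Tx,x)$ is definite, and its sign is the same for all choices of the data.
\end{lemma}

\begin{proof}
Moving signs into $U$ and $U'$, we may assume that the pair is normalized. The $\Omega$-adjoint of $(1-A)^{-1}$ is $(1-A^{-1})^{-1}=1-(1-A)^{-1}$, and likewise for $AB$. Hence the $\Omega$-adjoint of $T$ is $-T$, and the form $\Omega(Tx,y)$ is symmetric. Moreover,
\[
T\ =\ (1-AB)^{-1}A\,(1-B)\,(1-A)^{-1}
\]
is invertible. So $\Omega(Tx,y)=\operatorname{Re}\la T'x,y\ra$ for an invertible self-adjoint operator $T'$, which depends norm continuously on $U,U',M,N$.

If $U=U'=1$, then $T'$ is an ampliation of a real symmetric $2\times2$ matrix with determinant
\[
\frac{2-\tr N}{(2-\tr M)(2-\tr MN)}\ >\ 0 .
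\]
It is therefore definite. The unitary group of $\cH$ is norm connected, the normalized pants pairs form a connected set, and the spectrum of $T'$ never contains $0$. The lemma follows.
\end{proof}

\subsection{Closed surfaces}
Let $\Lambda=\la a_i,b_i\mid[a_1,b_1]\cdots[a_\gamma,b_\gamma]\ra$ with $\gamma\ge2$. A homomorphism $V:\Lambda\to\SL_2(\R)$ is \emph{Fuchsian} if its projectivization is discrete and faithful. Then $V(g)$ is hyperbolic for every $g\ne1$. Let $\pi$ be a unitary representation of $\Lambda$ on $\cH$, and consider an affine action
\[
\alpha(g)x\ =\ \big(\pi(g)\otimes V(g)\big)x+e_g\qquad(x\in\cH^2).
\]
Each $\alpha(g)$ with $g\ne1$ has exactly one fixed point. Let $p_0,p_1,\dots,p_{4\gamma}$ be the successive prefixes of the relator, and define
\[
\area(\alpha)\ =\ \sum_{j=1}^{4\gamma}\Omega(e_{p_{j-1}},e_{p_j}).
\]

\begin{prop}\label{prop:area}
The action $\alpha$ has a global fixed point if and only if $\area(\alpha)=0$.
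\end{prop}

\begin{proof}
Give $\cH^2\times\R$ the Heisenberg product $(x,s)(y,t)=(x+y,\,s+t+\Omega(x,y))$. Its semidirect product with the group of linear automorphisms of $\Omega$ is a central extension, by $\R$, of the affine symplectic group. The lifts of $x\mapsto Ax+e$ are the elements $(e,s)A$.

Choose lifts of the $\alpha(a_i)$ and $\alpha(b_i)$, and evaluate the relator on them. The result is central and does not depend on the lifts. For the lifts with $s=0$, multiplying out letter by letter gives $\area(\alpha)$.

We now use other lifts. For $g\ne1$, write $\alpha(g)x=Ax+e$, let $p=(1-A)^{-1}e$ be the fixed point, and set
\[
\widehat g\ =\ (p,0)\,A\,(p,0)^{-1}\ =\ \big(e,\Omega(p,e)\big)A .
\]
The first expression shows that this choice respects inverses and conjugation by arbitrary affine symplectic maps. If $g,h,gh\ne1$, then $\widehat g\,\widehat h$ and $\widehat{gh}$ differ by a central element $Q(g,h)\in\R$. To compute it, conjugate by a translation so that $\alpha(h)=B$ is linear. Then, with $T$ as in Lemma~\ref{lem:pants},
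\[
Q(g,h)\ =\ \Omega\big((1-A)^{-1}e,e\big)-\Omega\big((1-AB)^{-1}e,e\big)\ =\ \Omega(Te,e).
\]
Here $e=0$ exactly when $\alpha(g)$ and $\alpha(h)$ have the same fixed point.

Put $k_i=[a_i,b_i]$. Evaluating the relator on the $\widehat a_i,\widehat b_i$ gives
\[
\area(\alpha)\ =\ \sum_{i=1}^{\gamma}Q(a_i,\,b_ia_i^{-1}b_i^{-1})+\sum_{i=1}^{\gamma-2}Q(k_1\cdots k_i,\,k_{i+1}).
\]
These $2\gamma-2$ pairs generate the fundamental groups of the coherently oriented pieces of the standard pants decomposition. So their images under $V$ are pants pairs, possibly after one common conjugation by $\diag(1,-1)$, which only changes the sign of $\Omega$. By Lemma~\ref{lem:pants}, the area vanishes if and only if the two elements of each pair have the same fixed point.

This certainly holds if there is a global fixed point. Conversely, suppose it holds. The pairs in the first sum show that $b_i$, and hence $k_i$, fixes the fixed point of $a_i$. The pairs in the second sum, together with $k_\gamma=(k_1\cdots k_{\gamma-1})^{-1}$, show that these points coincide for all $i$.
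\end{proof}

\section{Loop Representations}\label{sec:loops}

We first prove the rigidity statement, Proposition~\ref{prop:prop}. We then construct representations to which it applies, and express its hypotheses as a linear system in Lemma~\ref{lem:system}.

Let $\cO$ be the algebra of rational functions without poles on $\T$. A \emph{loop} is a matrix in $M_2(\cO)$ that is unitary on $\T$, and regular and invertible at $0$. A \emph{loop representation} of a group is a representation $\sigma$ on $\cO^2$ of the form
\[
(\sigma(g)f)(z)\ =\ \rho_g(z)\,f(\theta_gz),
\]
where each $\rho_g$ is a loop and $\theta$ is a character with values in $\T$. Its \emph{value at $0$} is the representation $g\mapsto\rho_g(0)$.

\subsection{Propagation of relations}
A unitary $Z$ on $\cH$ and vectors $\xi_1,\xi_2\in\cH$ determine a linear map
\begin{equation}\label{eq:iota}
\iota:\cO^2\to\cH,\qquad \iota f\ =\ f_1(Z)\xi_1+f_2(Z)\xi_2 .
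\end{equation}
Given a unitary representation $\pi$ on $\cH$, we are interested in the relations
\begin{equation}\label{eq:int}
\pi(g)\,\iota f\ =\ \iota\,\sigma(g)f .
\end{equation}

\begin{prop}\label{prop:prop}
Let $\sigma$ be a loop representation of a closed surface group $\Lambda$ whose value $V$ at $0$ is Fuchsian. Fix $g_0\in\Lambda\setminus\{1\}$, a finite set $\cG\subseteq\Lambda$, and a finite set $\cF\subseteq\cO^2$ of functions regular at $0$. There are a finite set $\cW\subseteq\Lambda$ and a finite-dimensional space $L\subseteq\cO^2$ with the following property. For any $\pi,Z,\xi_1,\xi_2$, if \eqref{eq:int} holds
\begin{enumerate}[\rm(i)]
\item for $g=g_0$ and all $f\in\cO^2$, and
\item for all $g\in\cW$ and $f\in L$,
\end{enumerate}
then it holds for all $g\in\cG$ and all functions $z^{-n}f$ with $f\in\cF\cup\C^2$ and $n\ge0$.
\end{prop}

\begin{proof}
Fix words representing $g_0$ and the elements of $\cG$. Let $\cW$ consist of the elements represented by subwords of these words and of the relator. It contains the generators and their inverses. Let $L$ be the smallest space that contains $\C^2$, $\cF$ and the columns of the $\rho_g$, $g\in\cW$, and is invariant under the backward shift $f\mapsto(f-f(0))/z$. It is finite-dimensional because these functions are rational.

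Put $L_n=L+z^{-1}\C^2+\dots+z^{-n}\C^2$. Taylor expansion at $0$ shows that for $f\in L$ and $n\ge1$,
\begin{equation}\label{eq:taylor}
z^{-n}f\in L_n,\qquad\text{and}\qquad z^{-n}f\in L_{n-1}\ \text{ if }f(0)=0 .
\end{equation}
It therefore suffices to prove \eqref{eq:int} for $g\in\cW$ and $f\in L_n$. We use induction on $n$, the case $n=0$ being (ii). Set $L_{-1}=L$.

Apply $\iota$ to $2\times2$ matrices column by column, and regard the result as a row in $\cH^2$. For a given $n\ge0$, let $\Lambda$ act on $M_2(\cO)$ and on $\cH^2$ by
\[
g\cdot\Phi=\theta_g^{\,n}\,(\sigma(g)\Phi)\,V(g)^{-1},\qquad
g\cdot x=\theta_g^{\,n}\,\pi(g)\,x\,V(g)^{-1}.
\]
The second action is a unitary representation tensored with the inverse transpose of $V$, which is conjugate to $V$ in $\SL_2(\R)$. So Section~\ref{sec:area} applies to it. Define
\[
E^{(n)}_g\ =\ z^{-n}I-g\cdot(z^{-n}I)\ =\ z^{-n}\big(I-\rho_gV(g)^{-1}\big).
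\]
Then $E^{(n)}_{gh}=E^{(n)}_g+g\cdot E^{(n)}_h$. Since $\rho_g(0)=V(g)$, the columns of $E_g^{(n)}$ lie in $L_{n-1}$ for $g\in\cW$, by \eqref{eq:taylor}.

Assume that \eqref{eq:int} holds for $g\in\cW$ and $f\in L_{n-1}$. For $g\in\cW$ put
\[
\alpha_n(g)x\ =\ g\cdot x+\iota E^{(n)}_g .
\]
The assumption gives $\alpha_n(g)\alpha_n(h)=\alpha_n(gh)$ whenever $g,h,gh\in\cW$. By the choice of $\cW$, it follows that $\alpha_n$ extends to an affine action of $\Lambda$.

The action $\alpha_0$ fixes $\iota I$, by (ii), so $\area(\alpha_0)=0$. Now $\iota E^{(n)}_g=Z^{-n}\iota E^{(0)}_g$, and $Z\oplus Z$ preserves $\Omega$. Hence $\area(\alpha_n)=0$, and $\alpha_n$ has a global fixed point by Proposition~\ref{prop:area}. By (i), the point $\iota(z^{-n}I)$ is fixed by $\alpha_n(g_0)$. As $\alpha_n(g_0)$ has only one fixed point, this is the global one. Thus
\[
g\cdot\iota(z^{-n}I)\ =\ \iota(z^{-n}I)-\iota E^{(n)}_g\ =\ \iota\big(g\cdot(z^{-n}I)\big)\qquad(g\in\cW),
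\]
which is \eqref{eq:int} on $z^{-n}\C^2$.
\end{proof}

\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
\begin{enumerate}[\rm(1)]
\item Let $M\in\mathrm{GL}_2(\C)$ and let $U_0$ be a unitary $2\times2$ matrix. There are loops with value $M$ at $0$ that are arbitrarily close to $U_0$, uniformly on $\T$.
\item Let $\rho$ be a loop such that $\rho(0)\in\SL_2(\R)$ is hyperbolic. Let $R$ act as $1$ on one eigenline of $\rho(0)$ and as $-1$ on the other. There is a loop $w$ commuting with $\rho$ such that $w(0)=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta_p(z)=(z-p)/(1-\bar pz)$.

(1) For $a\in\C\setminus\{0\}$, the function $\beta_{\varepsilon a}/\beta_\varepsilon$ is unimodular on $\T$, equals $a$ at $0$, and tends to $1$ uniformly on $\T$ as $\varepsilon\to0$. By diagonalization, every invertible normal matrix is the value at $0$ of a loop close to $I$. By polar decomposition, $U_0^{-1}M$ is a product of two such matrices.

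(2) Let $\lambda$ be the eigenvalue of $\rho(0)$ on the line where $R=1$. Choose $a\in\C$ so that $h=a\beta_{1/2}+\bar a/\beta_{1/2}$ satisfies $h(0)=i/(\lambda-\lambda^{-1})$. The function $h$ is real on $\T$. So $C=h(\rho-\rho^{-1})$ is skew-hermitian on $\T$, and $C(0)=iR$. Take $w=-i(1+C)(1-C)^{-1}$.
\end{proof}

\subsection{Construction}\label{ssec:constr}
Let $P$ be a surface whose boundary components are divided into \emph{active} ones $c_0,\dots,c_m$ and at least one \emph{auxiliary} one. Choose the representatives $c_0,\dots,c_m$ to be part of a free basis of $\pi_1P$, and fix this basis. Let $S$ be the double of $P$ along its auxiliary components.

Give $P$ a hyperbolic metric with geodesic boundary, and lift the holonomy to $V:\pi_1P\to\SL_2(\R)$. Such representations form an open set, so we may take $V$ to have algebraic entries. After a conjugation, $V(c_0)$ is diagonal. For each boundary curve $c$, let $r_c$ generate the corresponding $\Z_2$ in $G(P,\Z_2)$, and let $V(r_c)$ act as $1$ on the contracting eigenline of $V(c)$ and as $-1$ on the expanding one. This matrix represents the reflection in the axis of $c$. So $V$ realizes $G(P,\Z_2)$ as the orbifold group of $P$ with mirrored boundary.

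The elements that involve an even number of auxiliary reflections form a subgroup $\Delta$ of index two, and $\Delta=G(S,\Z_2)$. The orientation preserving subgroup $\Lambda$ of $\Delta$ is the fundamental group of the closed double of $S$. It contains $\pi_1P$, and $V|_\Lambda$ is Fuchsian.

Write $r_j=r_{c_j}$ and $J=\diag(1,-1)$. By Lemma~\ref{lem:interp}(1) there are loops $U_j$ with
\[
V(c_j)=U_j(0)\diag(\lambda_j,\lambda_j^{-1})\,U_j(0)^{-1},\qquad 0<|\lambda_j|<1 .
\]
We take $U_0=I$. If $m\ge1$, we also arrange that no entry of $U_1$ vanishes on $\T$. Put $u_j(z)=(z+\lambda_j)/(1+\lambda_jz)$.

The \emph{parameters} of the construction are numbers $\omega_0=1,\omega_1,\dots,\omega_m\in\T$ and a character $\theta:\pi_1P\to\T$ that is trivial on all boundary curves. Let $\sigma(c_j)$ and $\sigma(r_j)$ be multiplication by the loops
\begin{equation}\label{eq:sigma}
U_j(z)\diag\big(u_j(\omega_jz),\,1/u_j(\omega_jz)\big)U_j(z)^{-1}
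\qquad\text{and}\qquad J_j=U_jJU_j^{-1}.
\end{equation}
For each remaining basis element $g$, fix a loop $\rho_g$ with $\rho_g(0)=V(g)$ and put $(\sigma(g)f)(z)=\rho_g(z)f(\theta_gz)$. This defines $\sigma$ on $\pi_1P$. For an auxiliary curve $c$, the operator $\sigma(c)$ is multiplication by a loop. Lemma~\ref{lem:interp}(2) gives a loop $w_c$ commuting with it, with $w_c(0)=V(r_c)$.

Now let $\pi_1P$ and the $r_j$ act diagonally on $\cO^2\oplus\cO^2$, and let each auxiliary $r_c$ act by
\[
\begin{pmatrix}0&w_c^{-1}\\ w_c&0\end{pmatrix}.
\]
This is a representation of $G(P,\Z_2)$, and $\Delta$ preserves the first summand. The action on that summand is a loop representation $\sigma$ of $\Delta$ whose value at $0$ is $V|_\Delta$. Its character $\theta$ takes the same values on $\Delta$ as on $\pi_1P$.

\subsection{The linear system}
The element
\[
y\ =\ c_0\,\frac{1+r_0}2+c_0^{-1}\,\frac{1-r_0}2\ \in\ \C\Delta
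\]
is unitary, and $\sigma(y)$ is multiplication by $u_0$. For a unitary representation $\pi$ of $\Delta$, we define $Z$ from now on by $u_0(Z)=\pi(y)$. It is unitary, since $u_0$ is an automorphism of the disc, and it does not depend on the parameters.

\begin{lemma}\label{lem:system}
For each choice of the parameters there are a polynomial $q$ with $|q|\ge1$ on $\T$ and a two-column matrix $D$ over $\C\Delta$ with the following properties.
\begin{enumerate}[\rm(1)]
\item Let $(\pi,\eta)$ be a solution of $D$, put $\xi_k=\pi(q(y))\eta_k$, and define $\iota$ by \eqref{eq:iota}. For every $n\ge0$, relation \eqref{eq:int} holds on $z^{-n}\C^2$ when $g$ is $r_0$, $r_1$ or a basis element of $\pi_1P$. It also holds for $g=c_j$ and $f=z^{-n}U_j\epsilon_2$.
\item Let $\mu$ be a finite positive measure on $\T$, invariant under all the rotations $\theta_g$. Then $\sigma$ defines a unitary representation on $L^2(\mu)^2$, in which $D$ has a solution with $\xi_k=\epsilon_k$ and $\iota f=f$.
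\item The size and support of $D$ and the degree of $q$ are bounded independently of the parameters. Their coefficients are functions of the parameters that are semialgebraic over $\Q$. In particular, they can be computed when the parameters are algebraic.
\end{enumerate}
If $m=0$, references to $r_1$ are to be omitted.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:prop} to $\sigma|_\Lambda$ with $g_0=c_0$, with $\cG$ consisting of the basis of $\pi_1P$ and $r_1r_0$, and with $\cF=\{U_j\epsilon_2: 0\le j\le m\}$. Impose on $\xi_1,\xi_2$ the equations
\begin{equation}\label{eq:r0}
\pi(r_0)\xi_1=\xi_1,\qquad\pi(r_0)\xi_2=-\xi_2,
\end{equation}
together with \eqref{eq:int} for $g\in\cW$ and $f$ in a finite spanning set of $L$.

These equations involve finitely many rational functions of $\pi(y)$, none with a pole on $\T$. Let $q$ be the product of their reduced monic denominators, divided by its minimum modulus on $\T$. Substituting $\xi_k=\pi(q(y))\eta_k$ turns the equations into a system $\pi(D)\eta=0$ over $\C\Delta$.

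(1) The operator $Z$ commutes with $\pi(c_0)$ and $\pi(r_0)$. So \eqref{eq:r0} gives \eqref{eq:int} on all of $\cO^2$ for $g=c_0$ and for $g=r_0$. Proposition~\ref{prop:prop} gives the rest. For $r_1$, write $r_1=(r_1r_0)r_0$ and note that $\sigma(r_0)$ preserves $z^{-n}\C^2$.

(2) In this representation $Z$ is multiplication by $z$, and $\pi(q(y))$ is invertible. All the equations hold for $\xi_k=\epsilon_k$.

(3) The fixed loops can be chosen with algebraic coefficients, as the proof of Lemma~\ref{lem:interp} shows. The set $\cW$ does not depend on the parameters. The $\rho_g$, $g\in\cW$, arise from fixed rational functions by a fixed sequence of rotations and arithmetic operations, so their degrees are bounded. Hence a fixed number of backward shifts suffices to span $L$. Every step of the construction is then first-order definable over the real field.
\end{proof}

Suppose $\iota$ and $\iota'$ come from two solutions in the same representation, possibly for different parameters. By the spectral theorem for $Z$, there is a $2\times2$ matrix $X$ of complex measures on $\T$ such that
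\begin{equation}\label{eq:X}
\la\iota f,\iota'f'\ra\ =\ \int_\T f'^*\,dX\,f\qquad(f,f'\in\cO^2).
\end{equation}
The values of the right side for $f,f'\in\bigcup_{n\ge0}z^{-n}\C^2$ already determine $X$, since they include all its Fourier coefficients.

\section{Proof of Theorem~\ref{thm:surface}}\label{sec:surface}

Let $P$ be a two-holed torus, with basis $a,b,c_0$, active curve $c_0$ and auxiliary curve $([a,b]c_0)^{-1}$. For $\omega\in\T$ take $\theta_b=\omega$ and $\theta_a=\theta_{c_0}=1$. Let $D_\omega$ and $q_\omega$ be given by Lemma~\ref{lem:system}.

Given a solution, take $\iota'=\iota$ in \eqref{eq:X} and put $\mu=\tr X$. Since $\pi(b)$ is unitary, Lemma~\ref{lem:system}(1) gives, for $n\ge0$,
\[
\int z^{-n}d\mu\ =\ \sum_{k=1}^2\big\la\iota\sigma(b)(z^{-n}\epsilon_k),\,\iota\sigma(b)\epsilon_k\big\ra
\ =\ \omega^{-n}\int z^{-n}\tr(\rho_b^*\,dX\,\rho_b)\ =\ \omega^{-n}\int z^{-n}d\mu .
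\]
So $\mu$ is invariant under rotation by $\omega$. By Lemma~\ref{lem:system}(2), every invariant finite positive measure arises in this way.

Write $\lambda=\lambda_0$. Let $F(\omega)$ be the supremum of $|\int(u_0-\lambda)\,d\mu|$ over the solutions with $\mu(\T)=1$. We have
\[
u_0(z)-\lambda\ =\ (1-\lambda^2)\sum_{l\ge1}(-\lambda)^{l-1}z^l ,
\]
and the $l$th moment of an invariant measure vanishes unless $\omega^l=1$. Therefore
\begin{equation}\label{eq:F}
F(\omega)\ =\ \begin{cases}\dfrac{(1-\lambda^2)\,|\lambda|^{n-1}}{1-|\lambda|^n}&\text{if $\omega$ has finite order $n$},\\[3mm] 0&\text{if $\omega$ has infinite order}.\end{cases}
\end{equation}
In the first case the value is attained by the uniform measure on the orbit of $-\lambda/|\lambda|$.

If $\varphi$ is the vector functional of $(\pi,\eta)$, then $\eta$ is a solution exactly when $\varphi(D_\omega^*D_\omega)=0$. In that case
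\[
\mu(\T)=\varphi\big(q_\omega(y)^*q_\omega(y)I_2\big),\qquad \int u_0\,d\mu=\varphi\big(q_\omega(y)^*y\,q_\omega(y)I_2\big).
\]
One finite set $E\subseteq\Delta$ supports all these matrices. By Lemmas~\ref{lem:states} and~\ref{lem:system}(3), the function $F$ is definable in $(\R,+,\cdot,\cP_2(E))$.

The value in \eqref{eq:F} is strictly decreasing in $n$. So the nonzero level sets of $F$ are the sets of roots of unity of a given order. Minimizing $|1-\omega|$ over each of them defines the set of numbers
\[
x_n\ =\ \frac1{2\sin(\pi/n)}\ =\ \frac n{2\pi}+O(1/n)\qquad(n\ge2).
\]
The real numbers that are limits of differences $x_n-x_{n'}$ with $n,n'\to\infty$ form the definable set $\frac1{2\pi}\Z$. Dividing by its least positive element defines $\Z$.

Finally, any two closed surface groups of genus at least two have isomorphic subgroups of finite index. So a finite index subgroup of $\Delta$ embeds in $\Gamma$. By Lemma~\ref{lem:change}, $\cP_2(E)$ is the preimage of a cone $\cP_k(E')$ over $\Gamma$ under a rational linear map. \qed

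\section{An Undecidable System of Measures}\label{sec:measures}

This section involves no groups. For $\omega\in\T$ and a measure $\mu$ on $\T$, write $\omega_*\mu$ for the image of $\mu$ under $z\mapsto\omega z$.

\begin{prop}\label{prop:measures}
There are integers $k,l$ and a computable sequence of systems
\begin{equation}\label{eq:meas}
\operatorname{supp}\mu_1\subseteq\{1\},\qquad\sum_{i=1}^k\alpha_{ei}\,(\omega_{ei})_*\mu_i=0\quad(e=1,\dots,l),
\end{equation}
indexed by $N\ge1$, with $\alpha_{ei}\in\Q$ and $\omega_{ei}\in\T\cap\Q(\sqrt{-1})$, such that it is undecidable whether the $N$th system has a nonzero solution in finite positive measures $\mu_1,\dots,\mu_k$. Every solution satisfies $\mu_i(\T)\le4\mu_1(\T)$ for all $i$.
\end{prop}

\begin{proof}
Fix a Turing machine with a two-sided tape for which the following problem is undecidable: does it halt when started at cell $0$, on a tape that is blank except for a mark in cell $N\ge1$?

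We encode its run by a finite alphabet $\Sigma$, two further symbols $\#$ and $\flat$, and a partial map $\phi:(\Sigma\cup\{\#\})\times(\Sigma\cup\{\#,\flat\})\to\Sigma$. These determine an array by
\[
a(i,j)=\phi\big(a(i-1,j),\,a(i,j-1)\big)\qquad(i,j\ge0),
\]
with boundary values $a(-1,j)=\#$, $a(2N,-1)=\flat$, and $a(i,-1)=\#$ for $i\ne2N$.

For $i+j$ even, $a(i,j)$ is to be the content of cell $(i-j)/2$ at time $(i+j)/2$, including the state if the head is there. For $i+j$ odd, it is the pair of its two inputs, with $\#$ read as a blank. Two adjacent pairs contain the three cells needed to update their common cell. At the edges of the array the missing cells do not carry the head, and the boundary symbol tells whether the newly reached cell is marked. The value $\phi(\#,\#)$ is the initial content of cell $0$. We leave $\phi$ undefined whenever its value would contain the halting state. Thus the array is defined everywhere if and only if the machine does not halt.

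Let $\zeta_1=(3+4\sqrt{-1})/5$ and $\zeta_2=(5+12\sqrt{-1})/13$. By unique factorization of Gaussian integers, the points $z_{ij}=\zeta_1^i\zeta_2^j$ are distinct. Put $T_r\mu=\frac12(\zeta_r)_*\mu$ for $r=1,2$. The unknowns are a measure $\delta$ supported in $\{1\}$, measures $\nu_1,\nu_2$, and a measure $\mu_{s,t}$ for each $(s,t)$ in the domain of $\phi$. The equations are
\begin{gather}
\nu_r=\delta+T_r\nu_r\qquad(r=1,2),\label{eq:m1}\\
\sum_t\mu_{\#,t}=\nu_2,\qquad\sum_t\mu_{s,t}=T_1\sum_{\phi(p)=s}\mu_p\quad(s\in\Sigma),\label{eq:m2}\\
\sum_s(\mu_{s,\#}+\mu_{s,\flat})=\nu_1,\quad\ \sum_s\mu_{s,\flat}=T_1^{2N}\delta,\quad\ \sum_s\mu_{s,t}=T_2\sum_{\phi(p)=t}\mu_p\quad(t\in\Sigma).\label{eq:m3}
\end{gather}
After introducing new unknowns for the images of the old ones under $T_1$ and $T_2$, this system has the form \eqref{eq:meas} with $\mu_1=\delta$.

Consider a solution, and put $c=\delta(\T)$ and $\tau=\sum_p\mu_p$. Adding the equations \eqref{eq:m2} gives $\tau=\nu_2+T_1\tau$. With \eqref{eq:m1} this yields
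\[
\tau\ =\ (1-T_1)^{-1}(1-T_2)^{-1}\delta .
\]
So $\tau$ has mass $c\,2^{-i-j}$ at $z_{ij}$ and total mass $4c$, while $\nu_1,\nu_2$ have mass $2c$. This proves the mass bound.

Suppose the solution is nonzero, so that $c>0$. We claim that all the mass of $\tau$ at $z_{ij}$ belongs to $\mu_{s,t}$ with $(s,t)=(a(i-1,j),a(i,j-1))$. We use induction on $i+j$. If $i=0$, the first equation in \eqref{eq:m2} assigns all this mass to $s=\#$. If $i\ge1$, the second equation and the induction hypothesis assign all of it to $s=a(i-1,j)$. The equations \eqref{eq:m3} determine $t$ in the same way. In particular $(s,t)$ lies in the domain of $\phi$, so the array is defined everywhere.

Conversely, if the array is defined everywhere, distributing the masses $2^{-i-j}$ in this manner gives a nonzero solution.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We translate the system \eqref{eq:meas} into a linear system over the group algebra. The proof has five steps.

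\subsection{Reductions}
Every finite group of order at least three has an abelian subgroup of order at least three. By the normal form theorem for amalgams \cite{Ser80}, replacing the $A_j$ by subgroups replaces $G(S,A)$ by a subgroup.

Similarly, let $S'\to S$ be a finite cover. The boundary components of $S'$ correspond to the double cosets $\pi_1S'\,g\la c_j\ra$, and they generate the groups $\pi_1S'\cap g\la c_j\ra g^{-1}$. Attaching $gA_jg^{-1}$ to each gives a group $G(S',A')$, which embeds in $G(S,A)$ by the same theorem.

There are such covers with an arbitrarily large even number of boundary components. If $S$ has positive genus, take a cyclic cover of large even degree in which every boundary curve lifts. If $S$ is planar, take one that unwraps two boundary curves and in which the others lift.

By Lemma~\ref{lem:change}(1), we may therefore work in a fixed group $G=G(S,A)$, where the $A_j$ are abelian of order at least three and $S$ has $2(m+1)$ boundary components, with $m\ge8k+l+1$. We return to $\Gamma_n$ at the end. If $S$ has genus $\gamma$, it is the double of a planar surface $P$ along $\gamma+1$ auxiliary curves, so Subsection~\ref{ssec:constr} applies. The second copy of $P$ retracts onto the union of its auxiliary curves and some arcs. Hence $\pi_1P$ is a free factor of $\pi_1S$, and $c_0,\dots,c_m$ are part of a free basis of $\pi_1S$.

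For each boundary component of $S$, write $1=Q_0+Q_1+Q_2$ with nonzero orthogonal projections in $\C A_j$, where $Q_0$ belongs to the trivial character. Put
\[
s_j=Q_0-Q_1-Q_2,\qquad t_j=Q_0+Q_1-Q_2 .
\]
These are self-adjoint unitaries commuting with $c_j$. Sending the reflections to the $s_j$ defines a $*$-homomorphism $\C\Delta\to\C G$, through which we regard the matrices of Lemma~\ref{lem:system} as matrices over $\C G$.

Conversely, take a unitary representation of $\Delta$. For each boundary curve $c_j$, choose a self-adjoint unitary $t_j$ that commutes with $c_j$ and is the identity on the $+1$ eigenspace of the corresponding reflection. These data come from a unitary representation of $G$. From now on we omit $\pi$ from the notation.

\subsection{The system}
Fix $N$. Among the indices $2,\dots,m$, choose distinct ones $j(i)$ for $1\le i\le k$ and $j'(e)$ for $1\le e\le l$.

For each $i$, take the following parameters: $\theta$ is trivial, $\omega_{j'(e)}=\omega_{ei}$ for every $e$, and all other $\omega_j$ equal $1$. Let $\sigma_i,D_i,q_i$ be the resulting data. The unknowns are pairs of vectors $\eta^{(i)}$, $1\le i\le k$. They determine $\xi^{(i)}$ and $\iota_i$ as in Lemma~\ref{lem:system}, and we put
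\[
v_{ij}\ =\ \iota_i(U_j\epsilon_2).
\]
Since $U_j\epsilon_2\in L$, the vector $v_{ij}$ is a $\C G$-linear expression in $\eta^{(i)}$. The equations are
\begin{gather}
D_i\eta^{(i)}=0\quad(1\le i\le k),\qquad y\,\xi^{(1)}_1=\xi^{(1)}_1,\label{eq:s1}\\
t_j\,v_{ij}=-v_{ij},\qquad t_j\,v_{i'j}=v_{i'j}\qquad(j=j(i),\ i'\ne i),\label{eq:s2}\\
t_j\sum_{\alpha_{ei}>0}\sqrt{\alpha_{ei}}\;v_{ij}\ =\ \sum_{\alpha_{ei}<0}\sqrt{-\alpha_{ei}}\;v_{ij}\qquad(j=j'(e)).\label{eq:s3}
\end{gather}
By Lemma~\ref{lem:system}(3), this system is computable from $N$, and its size and support are bounded independently of $N$.

\subsection{From vectors to measures}\label{ssec:sound}
Suppose \eqref{eq:s1}--\eqref{eq:s3} has a nonzero solution. Let $X_{ii'}$ be the matrix measure \eqref{eq:X} of $\iota_i$ and $\iota_{i'}$. The loops $J_0$ and $J_1$ do not depend on $i$. Since $s_0$ and $s_1$ are unitary, Lemma~\ref{lem:system}(1) gives
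\[
J_0^*X_{ii'}J_0\ =\ X_{ii'}\ =\ J_1^*X_{ii'}J_1 .
\]
At each point of $\T$ we have $J_0=\diag(1,-1)$, while $J_1$ has nonzero off-diagonal entries by the choice of $U_1$. Hence $X_{ii'}=\mu_{ii'}I$ for scalar measures $\mu_{ii'}$. Put $\mu_i=\mu_{ii}$. These measures are positive and not all zero. As $u_0(z)=1$ only for $z=1$, the last equation in \eqref{eq:s1} says that $\mu_1$ is supported in $\{1\}$.

Fix $i$ and $j$, and let $\omega$ be the parameter $\omega_j$ of $\sigma_i$. By Lemma~\ref{lem:system}(1) and \eqref{eq:sigma}, the operators $c_j$ and $1/u_j(\omega Z)$ agree on the closed span of the vectors $Z^{-n}v_{ij}$, $n\ge0$. This span is invariant under the second operator, because $1/u_j(z)=u_j(1/z)$ and $u_j$ is analytic on the closed disc. Since $U_j\epsilon_2$ is a unit vector at each point of $\T$, we obtain
\begin{equation}\label{eq:moments}
\la c_j^{\,n}v_{ij},\,v_{i'j}\ra\ =\ \int_\T u_j(\omega z)^{-n}\,d\mu_{ii'}(z)\qquad(n\ge0).
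\end{equation}

Take $j=j(i)$, so that $\omega=1$ for every $\sigma_{i'}$. As $t_j$ commutes with $c_j$, equation \eqref{eq:s2} makes $v_{i'j}$ orthogonal to every $c_j^nv_{ij}$, $n\in\Z$, when $i'\ne i$. Applying \eqref{eq:moments} to both orders of $i,i'$ shows that all moments of the image of $\mu_{ii'}$ under the homeomorphism $1/u_j$ of $\T$ vanish. Thus $\mu_{ii'}=0$ for $i\ne i'$.

Now take $j=j'(e)$. By \eqref{eq:moments}, the spectral measures of $c_j$ at the two sums in \eqref{eq:s3} are the images under $1/u_j$ of
\[
\sum_{\alpha_{ei}>0}\alpha_{ei}\,(\omega_{ei})_*\mu_i\qquad\text{and}\qquad\sum_{\alpha_{ei}<0}(-\alpha_{ei})\,(\omega_{ei})_*\mu_i .
\]
They are equal, because $t_j$ is unitary and commutes with $c_j$. So $\mu_1,\dots,\mu_k$ is a nonzero solution of \eqref{eq:meas}.

\subsection{From measures to vectors}\label{ssec:complete}
Suppose $\mu_1,\dots,\mu_k$ is a nonzero solution of \eqref{eq:meas}, normalized so that $\mu_1(\T)=1$. Let $\Delta$ act on
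\[
\cH_0\ =\ \bigoplus_{i=1}^kL^2(\mu_i)^2
\]
by $\bigoplus_i\sigma_i$. The solutions given by Lemma~\ref{lem:system}(2) satisfy \eqref{eq:s1}. Let $\cH_{0,j}$ be the $-1$ eigenspace of $s_j$. It consists of the functions with values in the line $\C\,U_j(z)\epsilon_2$, and it contains every $v_{ij}$.

For $j=j(i)$, let $t_j$ be $-1$ on the $i$th summand of $\cH_{0,j}$ and $1$ on the orthogonal complement of that summand. Then \eqref{eq:s2} holds.

For $j=j'(e)$, the two sums in \eqref{eq:s3} generate orthogonal reducing subspaces of $\cH_{0,j}$ for $c_j$. By \eqref{eq:meas} they have the same spectral measure. Hence there is a self-adjoint unitary $t_j$ that commutes with $c_j$, exchanges the two sums, and is the identity on the complement of the two subspaces. Then \eqref{eq:s3} holds.

For all other boundary curves take $t_j=1$. This gives a nonzero solution of \eqref{eq:s1}--\eqref{eq:s3} in a representation of $G$.

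\subsection{Reduction to one unknown}
We have proved the theorem for matrices over $\C G$. To obtain scalars, we express all the unknowns through a single vector $\zeta$, using $t_0$ and $t_1$, which have played no role so far.

The vectors $\epsilon_2$ and $U_1(z)\epsilon_2$ are independent at every $z\in\T$. So there is an integer $\kappa$, depending only on $U_1$, such that every $x\in\cH_0$ is a sum $x_0+x_1$ with $x_j\in\cH_{0,j}$ and $\|x_j\|\le\kappa\|x\|$.

To each of the $2k$ unknown vectors $\eta^{(i)}_r$ assign four of the generators $c_2,\dots,c_m$, say $g_1,\dots,g_4$, using no generator twice. Substitute
\begin{equation}\label{eq:sub}
\eta^{(i)}_r\ =\ t_0(g_1+g_2)\zeta+t_1(g_3+g_4)\zeta
\end{equation}
in \eqref{eq:s1}--\eqref{eq:s3}, and add the equations
\begin{equation}\label{eq:s4}
\zeta=\kappa\,t_0\,\xi^{(1)}_2,\qquad a\zeta=\zeta\quad(a\in A_2).
\end{equation}
If this new system has a solution $\zeta\ne0$, then $\xi^{(1)}_2\ne0$. By Subsection~\ref{ssec:sound}, the system \eqref{eq:meas} has a nonzero solution.

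Conversely, start from the representation in Subsection~\ref{ssec:complete}. Add to $\cH_0$ the space $\cH_1=\cH_{0,0}'\oplus\cH_{0,1}'$, where $\cH_{0,j}'$ is a copy of $\cH_{0,j}$. For $j=0,1$, let $c_j$ and $s_j$ act on $\cH_{0,j}'$ as they do on $\cH_{0,j}$, and as the identity on the other summand of $\cH_1$. Redefine $t_j$ to exchange $\cH_{0,j}$ with its copy and to fix the orthogonal complement of the two. All the other finite groups act trivially on $\cH_1$. We are then free to let the remaining basis elements of $\pi_1S$, including $c_2,\dots,c_m$, act on $\cH_1$ by arbitrary unitaries.

Define $\zeta\in\cH_1$ by the first equation in \eqref{eq:s4}. Then $\|\zeta\|=\kappa$, and $A_2$ fixes $\zeta$. Since $|q_i|\ge1$ on $\T$ and $\mu_i(\T)\le4$, we have $\|\eta^{(i)}_r\|\le2$. Therefore $\eta^{(i)}_r=t_0x_0'+t_1x_1'$ with $x_0',x_1'\in\cH_1$ of norm at most $2\kappa$. A vector of norm at most $2\kappa$ in a nonzero complex Hilbert space is a sum of two vectors of norm $\kappa$. So the unitaries $g_1,\dots,g_4$ on $\cH_1$ can be chosen to satisfy \eqref{eq:sub}, and $\zeta$ is a nonzero solution.

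We have constructed a column $D^{(N)}$ over $\C G$, computable from $N$ and of bounded support, that has a nonzero solution exactly when \eqref{eq:meas} does. By Lemma~\ref{lem:states} and Proposition~\ref{prop:measures}, the elements $f_N=(D^{(N)})^*D^{(N)}$ prove the theorem for the groups $G(S,A)$.

For $\Gamma_n$, carry out the construction in a subgroup $G$ of $G(S_0,\Z_n)$, where $S_0$ is the one-holed torus, keeping the full conjugates of $\Z_n$ as the $A_j$. The group $K=G\cap\Gamma_n$ has index $n$ in $G$, and $G=KA_2$. The module $\C G/\sum_{a\in A_2}\C G(a-1)$ is thus free of rank one over $\C K$. By \eqref{eq:s4}, the module presented by $D^{(N)}$ is its quotient by the $\C K$-span of the elements $ad$, where $a\in A_2$ and $d$ is an entry of $D^{(N)}$. These elements form a computable column over $\C K$ of bounded support. Lemmas~\ref{lem:change} and~\ref{lem:states} complete the proof. \qed

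\section{Proof of Corollary~\ref{cor:graph}}\label{sec:graph}

\subsection{Chordal graphs}
If the graph is chordal, then $\Gamma$ has a finitely generated free subgroup of finite index \cite{LS07}. Over a free group, a matrix polynomial of degree at most $2d$ is positive if and only if it is a sum of hermitian squares of degree at most $d$ \cite[Theorem 1.3]{JKM25}, that is, if and only if it has a positive semidefinite Gram matrix of known size. By Lemma~\ref{lem:change}(2) and Tarski's theorem, all the cones $\cP_k(E)$ over $\Gamma$ are semialgebraic, and strict positivity is decidable.

If the graph is not chordal, it has an induced cycle of length $\ell\ge4$. The graph product over this cycle is a subgroup of $\Gamma$, so we may assume that it is $\Gamma$.

\subsection{Cycles of length at least five}
For $\ell\ge5$ the group $\Gamma$ contains a closed hyperbolic surface group \cite{Kim12}. With Theorem~\ref{thm:surface}, this proves (ii).

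Suppose now that all vertex groups $G_v$ have order at least three. Fix a vertex $v$ and $g\in G_v\setminus\{1\}$, and let $B$ be generated by the other vertex groups. Then $B$ and $gBg^{-1}$ generate their amalgam over the subgroup generated by the two neighbors of $v$. This is a graph product over a cycle of length $2\ell-4$. So we may assume that $\ell=2h$ with $h\ge3$.

Choose $g_j\in G_{2j}\setminus\{1\}$ and put $c_j=g_jg_{j+1}^{-1}$, with $j$ taken modulo $h$. Consider the planar graph with two vertices joined by $h$ edges labeled $g_1,\dots,g_h$. Its reduced closed paths spell reduced words in the free product $H$ of the even vertex groups. Hence the $c_j$ generate a copy of $\pi_1S$, where $S$ is the sphere with $h$ holes and boundary curves $c_j$. For the same reason,
\[
\pi_1S\cap(G_{2j}*G_{2j+2})\ =\ \la c_j\ra .
\]
The group $\Gamma$ is obtained by amalgamating $H$ with each $(G_{2j}*G_{2j+2})\times G_{2j+1}$. By the normal form theorem, it contains $G(S,A)$ with $A_j=G_{2j+1}$. Theorem~\ref{thm:main} applies.

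\subsection{The square}
If $\ell=4$ and the vertex groups have order at least three, then $\Gamma$ contains $F_r\times F_r$ for every $r$, where $F_r$ is free of rank $r$. This case follows from Mihailova's construction \cite{Mih58}; compare \cite{FNT14,MSZ}. We include the argument for completeness.

Let $B$ be a torsion-free finitely presented group with undecidable word problem. For a word $w$, let $B_w$ be obtained from $B\times\la\varepsilon\mid\varepsilon^2\ra$ by adjoining a generator $t$ with $twt^{-1}=w\varepsilon$ and $t\varepsilon=\varepsilon t$. If $w=1$ in $B$, then $\varepsilon=1$ in $B_w$. Otherwise $B_w$ is an HNN extension, in which $\varepsilon$ is central and nontrivial.

Let $x_1,\dots,x_r$ be the generators of $B_w$. Ask for a vector $\zeta$ that is fixed by the $(x_i,x_i)$ and by $(R,1)$ for each relator $R$, and that satisfies $(\varepsilon,1)\zeta=-\zeta$. If $\varepsilon=1$ in $B_w$, then $(\varepsilon,1)$ lies in the subgroup fixing $\zeta$, so $\zeta=0$. Otherwise $\delta_1-\delta_\varepsilon\in\ell^2(B_w)$ is a solution for the left-right action. So strict positivity is undecidable, and (i) is proved. \qed

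\section{Concluding remarks and two problems}

The third sheet of $\Gamma_3$ enters only through the operators $t_j$. On a closed surface, the reflections $r_j$ are used up in establishing rigidity, and we see no way to impose a general system \eqref{eq:meas}. We do not know whether strict positivity of a single element is decidable over a closed surface group.

Proposition~\ref{prop:prop} is a statement about exact solutions, which is why our conclusions concern strict positivity. We also do not know whether the relation $f\succeq0$ is decidable over $\Gamma_3$.

\end{document}
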